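\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\bar{u}}

\title{A Short Proof of the Subquadratic Bound for Network Unreliability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cen, He, Li, and Panigrahi (SODA 2024) proved that the probability that a graph disconnects under random edge failures can be $(1\pm\eps)$-approximated in $m^{1+o(1)}\eps^{-2}+\tO(n^{1.5}\eps^{-3})$ time. We give a short proof of their theorem, with the slightly better running time $\tO((m+n^{1.5})\eps^{-2})$.

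The proof rests on one elementary inequality: in a reliable graph, every vertex partition is crossed by many edges. We derive two unbiased estimators from it. For small unreliability, the inequality gives a tree packing from which cuts can be sampled. For larger unreliability, it shows that random contraction shrinks the graph quickly, and a hypercontractive inequality bounds the variance. We use no maximum flows, Gomory--Hu trees, phase transition theorem, or earlier unreliability algorithm.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected, unweighted multigraph with $n$ vertices and $m$ edges, and let each edge fail independently with probability $p\in(0,1)$. The network unreliability problem asks for the probability $u=u_G(p)$ that the surviving graph is disconnected.

Exact computation of $u$ is $\mathsf{\#P}$-hard~\cite{Val79}. Karger~\cite{Kar99} found the first fully polynomial randomized approximation scheme. For constant $\eps$, the time for a $(1\pm\eps)$-approximation was lowered to $n^{3+o(1)}$ by Harris and Srinivasan~\cite{HS18}, and then to $\tO(n^2)$ by Karger~\cite{Kar16,Kar17,Kar20}. The last of these papers depends on a phase transition theorem, which describes when several cuts are likely to fail together. Cen, He, Li, and Panigrahi~\cite{CHLP24} obtained the first subquadratic bound, $m^{1+o(1)}\eps^{-2}+\tO(n^{1.5}\eps^{-3})$. Cen, Li, and Panigrahi~\cite{CLP25} later reached $m^{1+o(1)}\eps^{-O(1)}$ using ideal tree packings. More recently, Zheng~\cite{Zhe26} gave a polynomial-time scheme for hypergraphs, based on an estimator with relative variance $O(n^2)$.

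Both subquadratic algorithms are recursions that decide at every node which of several procedures to run. Some of these procedures are biased, and the bias and variance must be followed through the recursion. Both algorithms also rely on three substantial outside results: Karger's phase transition theorem, his quadratic-time estimator, and almost-linear-time maximum flow (used in~\cite{CHLP24} to build Gomory--Hu trees).

\subsection{Our Contribution}

We prove the main theorem of~\cite{CHLP24} without those three results, in a slightly stronger form.\footnote{Here $\tO(\cdot)$ hides powers of $\log m$, and whp means with probability $1-1/\mathrm{poly}(n)$. As in the earlier work, we do not count bit complexity: real arithmetic and draws from standard distributions have unit cost. We assume that $G$ is connected and loopless and that $n\ge2$.}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, a Monte Carlo algorithm computes a $(1\pm\eps)$-approximation of $u_G(p)$ whp in $\tO((m+n^{1.5})\eps^{-2})$ time.
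\end{theorem}

This bound is at most $m^{1+o(1)}\eps^{-2}+n^{1.5}(\log n)^{O(1)}\eps^{-2}$, so it implies that of~\cite{CHLP24}. It does not recover the almost-linear bound of~\cite{CLP25} on sparse graphs. The only results we import are Karger's minimum cut algorithm, his cut sampling theorem, and three textbook data structures. All are stated in Section~\ref{sec:prelim}.

\subsection{Our Techniques}

We keep the basic division of~\cite{CHLP24}: importance sampling on spanning trees when $u$ is small, and recursive contraction~\cite{KS96,Kar17} otherwise. The difference is that neither method is used inside the other.

Give each edge weight $\ln(1/p)$. A second moment argument shows that, when $u\le1/4$, every partition into $k\ge2$ parts is crossed by weight at least $\frac k2\ln\frac{k}{4u}$. Related bounds, for the expected number of failed cuts, appear in~\cite{CHLP24,CLP25}. Ours concerns $u$ itself, so no phase transition theorem is needed to apply it.

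When $u$ is below roughly $n^{-1.2}$, we use this inequality to pack \emph{ranked} trees, in which the edge of rank $k$ uses capacity $\frac12\ln\frac{k}{4u}$. We then propose cuts by removing the edge of rank $k$ with probability about $k^{-1.05}$. Sampling tree edges at unequal rates is an idea of~\cite{CLP25}, where the rates come from Thorup's ideal loads~\cite{Tho01}. Here they come from the order of the edges in a minimum spanning tree. A correction in the style of Karp, Luby, and Madras~\cite{KLM89} makes the estimator unbiased.

When $u$ is larger, we average correlated Monte Carlo samples, arranged in a tree whose shape is fixed in advance. Two samples that share a fraction $r$ of their randomness are both disconnected with probability at most $u^{2/(1+r)}$. This hypercontractive bound uses only monotonicity, and it replaces the analysis of pairs of cuts. The partition inequality bounds the sizes of the contracted graphs.

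\subsection{Overall Algorithm and Paper Organization}

Let $\lambda$ be the minimum cut value of $G$. It is known that $p^\lambda\le u\le n^2p^\lambda$ (Fact~\ref{fact:range}). Call $\ub$ a \emph{valid guess} if $u\le\ub\le n^2p^\lambda$. Given $\lambda$ and a valid guess, the algorithm uses one of two estimators. They are constructed in Sections~\ref{sec:importance} and~\ref{sec:contraction} respectively.

\begin{restatable}{lemma}{importance}\label{lem:importance}
Let $\ub$ be a valid guess with $4\ub\le n^{-1.2}$. After $\tO(m)$ time of preprocessing, which fails with probability at most $n^{-10}$, we can draw independent estimators with mean $u$ and variance at most $\ub^2$, each in expected time $\tO(m+n^{1.2})$.
\end{restatable}

\begin{restatable}{lemma}{contraction}\label{lem:contraction}
Let $\ub$ be a valid guess with $4\ub>n^{-1.2}$. We can draw an estimator with mean $u$ and variance at most $\ub^2$ in expected time $\tO(m+n^{1.5})$.
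\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\lambda$, set $\ub=n^2p^\lambda$, and let $R=1+2\log_2n$. In each round, let $\hat u$ be the average of $O(R\eps^{-2})$ independent estimators from the appropriate lemma. Output $\hat u$ if $\hat u\ge3\ub/8$. Otherwise halve $\ub$ and begin a new round.

Suppose that the guess is valid and any preprocessing succeeds. By Chebyshev's inequality, $|\hat u-u|\le\eps\ub/8$ except with probability $1/(100R)$. Given this bound, if we stop then $u\ge\ub/4$, and the error is at most $\eps u/2$. If we continue then $u<\ub/2$, and the next guess is valid. Valid guesses are at least $p^\lambda$, so there are at most $R$ rounds.

Thus, with probability at least $0.9$, nothing fails and the output is correct. The expected time spent in rounds with a valid guess and successful preprocessing is $\tO((m+n^{1.5})\eps^{-2})$. Abort after ten times this bound. By Markov's inequality, a run still succeeds with probability at least $0.8$. Return the median of $O(\log n)$ independent runs.
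\end{proof}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Cuts and Partitions.}
Give each edge weight $w=\ln(1/p)$. For $S\subseteq V$, let $\partial S$ be the set of edges leaving $S$, and let $d(S)=w|\partial S|$. All these edges fail with probability $e^{-d(S)}$. For a partition $P$ of $V$ into $|P|$ parts, $d(P)=\frac12\sum_{S\in P}d(S)$ is the weight of the crossing edges. Fix a root vertex. A \emph{cut} is a set $S\subsetneq V$ that contains the root. For any spanning tree $T$, the map $S\mapsto T\cap\partial S$ is a bijection from cuts to nonempty subsets of $T$.

\paragraph{The Contraction Process.}
We use the standard continuous-time view of random contraction. Each edge has an independent Poisson clock of rate $w$, and $P_s$ is the partition into connected components of the edges that have rung by time $s$. An edge stays silent until time $1$ with probability $p$, so $u=\Pr[|P_1|\ge2]$. The number of parts drops by one at rate $d(P_s)$. Hence, for every function $g$,
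\begin{equation}\label{eq:drift}
\frac{\mathrm d}{\mathrm ds}\,\E\,g(|P_s|)=-\E\Big[d(P_s)\big(g(|P_s|)-g(|P_s|-1)\big)\Big].
\end{equation}

\begin{fact}[see \cite{Kar16}]\label{fact:range}
$p^\lambda\le u\le n^2p^\lambda$.
\end{fact}
\begin{proof}
A fixed minimum cut fails with probability $p^\lambda$. For the upper bound, take $g(k)=\binom k2$. A partition with $k\ge2$ parts has $d(P)\ge kw\lambda/2$, so by~\eqref{eq:drift} the quantity $\E\,g(|P_s|)$ decays at rate at least $w\lambda$. Therefore $u\le\E\,g(|P_1|)\le\binom n2p^\lambda$.
\end{proof}

\paragraph{The Partition Inequality.}
From now on, $\ub$ is a valid guess and $A=\ln\frac1{4\ub}$.

\begin{lemma}\label{lem:partition}
If $A\ge0$, then every partition $P$ with $k\ge2$ parts satisfies $d(P)\ge\frac k2(A+\ln k)$.
\end{lemma}
\begin{proof}
Let $I$ count the parts $S$ for which all of $\partial S$ fails. Write $x_S=e^{-d(S)}$ and $\mu=\E I=\sum_Sx_S$, and let $d(S,S')$ be the weight between two parts. The covariance of the indicators of distinct parts $S,S'$ is $x_Sx_{S'}(e^{d(S,S')}-1)$. Since $x_Sx_{S'}\le(x_S^2+x_{S'}^2)/2$ and $t\mapsto e^t-1$ is superadditive on $[0,\infty)$,
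\[
\operatorname{Var}I\le\mu+\sum_Sx_S^2\sum_{S'\ne S}\big(e^{d(S,S')}-1\big)\le\mu+\sum_Sx_S^2\big(e^{d(S)}-1\big)\le2\mu.
\]
Hence $u\ge\Pr[I>0]\ge\mu^2/\E[I^2]\ge\mu/(\mu+2)$. As $u\le\ub\le1/4$, this gives $\mu\le4\ub=e^{-A}$. By convexity, $\mu\ge ke^{-2d(P)/k}$, and the lemma follows.
\end{proof}

\paragraph{Minimum Cuts, Sampling, and Data Structures.}
The value $\lambda$ can be computed whp in $\tO(m)$ time~\cite{Kar00}. We also use the following sampling theorem.

\begin{lemma}[\cite{Kar99s}]\label{lem:sampling}
For every $\delta\in(0,1)$ there is a constant $C$ such that the following holds. Keep each edge of $G$ independently with probability $q=\min\{1,C\ln n/\lambda\}$. With probability at least $1-n^{-10}$, every cut $S$ retains $(1\pm\delta)q|\partial S|$ edges.
\end{lemma}

Finally, we use three data structures, each built in near-linear time. A range tree counts the points of a planar multiset that lie in a query rectangle, in polylogarithmic time~\cite{Lue78}. A segment tree supports range additions and range minima on an array, in logarithmic time. The heavy-light order of the edges of a tree expresses every path as $O(\log n)$ intervals, which can be listed in $O(\log n)$ time~\cite{ST83}.

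\section{Importance Sampling on a Packing of Ranked Trees}\label{sec:importance}

This section proves the first of the two lemmas. Its hypothesis says that $A\ge1.2\ln n$.

\importance*

\subsection{Packing Ranked Trees}

A \emph{ranked tree} is a spanning tree $T$ of $G$ with a bijection $k_T:T\to\{1,\dots,n-1\}$. We pack such trees by the usual multiplicative weights method~\cite{PST95,You95}, applied to a sampled subgraph as in~\cite{Kar00}.

\begin{lemma}\label{lem:packing}
In $\tO(m)$ time we can find $M=\tO(1)$ ranked trees such that, with probability at least $1-n^{-10}$, every cut $S$ has a tree $T$ among them with
\[
\sum_{e\in T\cap\partial S}\big(A+\ln k_T(e)\big)\le2.05\,d(S).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sampling} with $\delta=1/200$, and give each edge of the sampled graph $H$ weight $w'=w/q$. Assume that sampling succeeds, so that every cut $S$ has weight $(1\pm\delta)d(S)$ in $H$. Since $e^{-w\lambda}\le u\le e^{-A}$, we have $w'\ge w\lambda/(C\ln n)\ge A/(C\ln n)$. Hence $M=\lceil A\ln(2m)/(\delta^2w')\rceil$ is $\tO(1)$.

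Put $y_k=\frac12(A+\ln k)$, which is at most $A$ for $k\le n$. Start with length $\ell_e=1$ on every edge of $H$. In each of $M$ rounds, compute a minimum spanning tree $T$ of $H$, rank its edges from longest to shortest, and multiply the length of each $e\in T$ by $1+\delta y_{k_T(e)}/A$.

Consider one round, before the lengths are updated, and a threshold $\theta\ge0$. Suppose that exactly $j\ge1$ edges of $T$ are longer than $\theta$. These have ranks $1,\dots,j$. The edges of $H$ of length at most $\theta$ form $j+1$ components, and every edge of $H$ between two components is longer than $\theta$. By Lemma~\ref{lem:partition},
\[
w'\cdot|\{e\in H:\ell_e>\theta\}|\ \ge\ (1-\delta)(j+1)y_{j+1}\ \ge\ (1-\delta)\sum_{e\in T:\,\ell_e>\theta}y_{k_T(e)}.
\]
The outer inequality is trivial when $j=0$. Integrating it over $\theta$ gives
\[
\sum_{e\in T}\ell_e\,y_{k_T(e)}\le\frac{w'}{1-\delta}\sum_{e\in H}\ell_e .
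\]
So each round multiplies the total length by at most $\exp\big(\frac{\delta w'}{(1-\delta)A}\big)$.

Let $Y_e$ be the sum of $y_{k_T(e)}$ over the trees that contain $e$. Because $1+x\ge e^{(1-\delta)x}$ for $0\le x\le\delta$, the final length of $e$ is at least $\exp((1-\delta)\delta Y_e/A)$. Comparing this with the final total length, and using $\ln m\le M\delta^2w'/A$, we get
\[
\frac{(1-\delta)\delta Y_e}{A}\le\ln m+\frac{M\delta w'}{(1-\delta)A},
\qquad\text{so}\qquad
\frac{Y_e}{M}\le\frac{1+\delta}{(1-\delta)^2}\,w'.
\]
Sum over $e\in H\cap\partial S$. The average of $\sum_{e\in T\cap\partial S}y_{k_T(e)}$ over the trees is at most $\big(\frac{1+\delta}{1-\delta}\big)^2d(S)\le1.025\,d(S)$, and some tree is at most average.
\end{proof}

Assume from now on that the packing succeeds. Put $b=n^{0.57}e^{-0.48A}$. Since $A\ge1.2\ln n$,
\begin{equation}\label{eq:b}
b\le1\qquad\text{and}\qquad b^3=n^{1.71}e^{-0.44A}\cdot e^{-A}\le4n^{1.2}\ub.
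\end{equation}
Multiply the inequality in Lemma~\ref{lem:packing} by $0.48$, and note that $(e^{-A}/k)^{0.48}\le b\,k^{-1.05}$ for $k\le n$. This shows that every cut $S$ has a tree $T$ in the packing with
\begin{equation}\label{eq:good}
e^{-0.99\,d(S)}\le\prod_{e\in T\cap\partial S}b\,k_T(e)^{-1.05}.
\end{equation}

\subsection{The Expected Number of Failed Cuts}

Let $z=\sum_Se^{-d(S)}$, summed over all cuts. We need to bound $z$ only up to a polylogarithmic factor.

\begin{lemma}\label{lem:z}
$z=O(M\ub)$.
\end{lemma}
\begin{proof}
Exactly $2^{|P_s|-1}-1$ cuts have no edge that has rung by time $s$. Hence $\E[2^{|P_s|-1}-1]=\sum_Se^{-s\,d(S)}$. A cut is determined by its edges in any one tree, so~\eqref{eq:good} and $b\le1$ give
\[
\sum_Se^{-0.99\,d(S)}\le M\prod_{k\ge1}(1+k^{-1.05})=O(M).
\]
Thus $\E[2^{|P_{0.99}|}]=O(M)$.

Now let $g(k)=\max\{0,2^k-2^{400}\}$. If $|P|=k>400$, then $g(k)-g(k-1)\ge g(k)/2$, and $d(P)\ge200A$ by Lemma~\ref{lem:partition}. By~\eqref{eq:drift}, $\E\,g(|P_s|)$ therefore decays at rate at least $100A$. From time $0.99$ to time $1$ it is multiplied by at most $e^{-A}=4\ub$. Consequently
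\[
z=\E[2^{|P_1|-1}-1]\le2^{400}u+\E\,g(|P_1|)=O(M\ub).\qedhere
\]
\end{proof}

\subsection{Algorithm for Estimating $u$}

\paragraph{Step 1: Proposing a Cut.}
Fix a tree $T$ in the packing. For $e\in T$, let $d_e$ be the least value of $d(S)$ over cuts with $e\in\partial S$ and $|T\cap\partial S|\le2$. Define
\[
\rho_e=k_T(e)^{-1.05}+\frac{e^{-d_e}}{\sum_{f\in T}e^{-d_f}},
\qquad Z_T=\prod_{e\in T}(1+\rho_e).
\]
The $\rho_e$ sum to $O(1)$, so $Z_T=O(1)$. Form $J\subseteq T$ by including each edge independently with probability $\rho_e/(1+\rho_e)$. If $J$ is nonempty, propose the cut $S$ with $T\cap\partial S=J$. A given cut $S$ is proposed with probability
\[
Q_T(S)=\frac1{Z_T}\prod_{e\in T\cap\partial S}\rho_e .
\]

\begin{lemma}\label{lem:proposal}
Let $B=C'Mn^{1.2}\ub$, where $C'$ is a large enough absolute constant. Every cut $S$ has a tree $T$ in the packing with $Q_T(S)\ge e^{-d(S)}/B$.
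\end{lemma}
\begin{proof}
Take the tree from~\eqref{eq:good}, and let $J=T\cap\partial S$. If $|J|\ge3$, then by~\eqref{eq:b},
\[
e^{-d(S)}\le b^3\prod_{e\in J}\rho_e\le4n^{1.2}\ub\prod_{e\in J}\rho_e.
\]
Suppose instead that $|J|\le2$. Each cut accounts for at most two of the minima $d_f$, so $\sum_fe^{-d_f}\le2z$. One edge of $J$ therefore has $\rho_e\ge e^{-d(S)}/(2z)$. The other, if there is one, has $\rho_e\ge n^{-1.05}$. Hence $e^{-d(S)}\le2zn^{1.05}\prod_{e\in J}\rho_e$, and Lemma~\ref{lem:z} completes the proof.
\end{proof}

\paragraph{Step 2: Rejection.}
A \emph{trial} picks one of the $M$ trees $T$ uniformly and runs Step~1. If a cut $S$ is proposed, the trial accepts it with probability $\min\{1,e^{-d(S)}/(BQ_T(S))\}$. Overall, a trial accepts $S$ with probability
\[
\alpha(S)=\frac1M\sum_T\min\Big\{Q_T(S),\frac{e^{-d(S)}}B\Big\}.
\]
By Lemma~\ref{lem:proposal},
\begin{equation}\label{eq:alpha}
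\frac{e^{-d(S)}}{MB}\le\alpha(S)\le\frac{e^{-d(S)}}{B}.
\end{equation}

\paragraph{Step 3: From Cuts to Disconnection.}
If the trial accepts $S$, let each edge of $G[S]$ fail independently with probability $p$. If the surviving edges connect $S$, the trial returns $X=e^{-d(S)}/\alpha(S)$. In every other case, including when no cut is accepted, it returns $X=0$.

\begin{lemma}\label{lem:trial}
$\E X=u$ and $\operatorname{Var}X\le MB\ub$.
\end{lemma}
\begin{proof}
We have $\E X=\sum_Se^{-d(S)}\Pr[G[S]\text{ stays connected}]$. The term for $S$ is the probability that $S$ is the component of the root after the failures. These events partition the disconnection event, so $\E X=u$. By~\eqref{eq:alpha}, $0\le X\le MB$, and hence $\E[X^2]\le MBu\le MB\ub$.
\end{proof}

\subsection{Running Time of the Algorithm}

We need two known routines. The first is the sweep of Bhardwaj, Molina Lovett, and Sandlund~\cite{BLS20}, which simplifies a routine of Karger~\cite{Kar00}. The second is the range counting method used in~\cite{CHLP24}. We include their short proofs.

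\begin{lemma}\label{lem:ds}
Given a spanning tree $T$, all values $d_e$ can be computed in $\tO(m)$ time. After $\tO(m)$ further time, the value $d(S)$ of any cut can be computed from $J=T\cap\partial S$ in $\tO(|J|^2)$ time.
\end{lemma}
\begin{proof}
An edge of $G$ crosses a cut exactly when the tree path between its ends crosses it an odd number of times. Number the tree edges $1,\dots,n-1$ in heavy-light order. To represent cuts with only one tree edge, add a dummy edge $0$ that lies on no path. Sweep $e=0,1,\dots,n-1$, and maintain in a segment tree, for every $f$, the number $c_f$ of edges of $G$ whose path contains exactly one of $e$ and $f$. Initially, each path adds $1$ to its own entries. When $e$ enters a path, subtract $1$ on that path and add $1$ elsewhere; when it leaves, do the reverse. Each path causes $O(\log n)$ such events, each costing $O(\log n)$ range additions. After the updates at $e$, we read off $d_e=w\min_{f\ne e}c_f$.

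For the second claim, list the vertices in depth-first order from the root. The vertices below a tree edge form an interval, and a vertex is in $S$ exactly when it lies in an even number of the intervals belonging to $J$. Thus $S$ and its complement are unions of $O(|J|)$ intervals. Store each edge of $G$ in a range tree as the pair of positions of its ends. Then $|\partial S|$ is a sum of $O(|J|^2)$ rectangle counts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:importance}]
Preprocessing builds the packing, applies Lemma~\ref{lem:ds} to each tree, and computes the $\rho_e$ and $Z_T$, in $\tO(m)$ time in all. The estimator is the average of $\lceil MB/\ub\rceil=\tO(n^{1.2})$ independent trials. By Lemma~\ref{lem:trial}, it has mean $u$ and variance at most $\ub^2$.

To sample $J$, make a Poisson number of independent draws from $T$, with mean $\ln Z_T=O(1)$. Each draw picks $e$ with probability proportional to $\ln(1+\rho_e)$, by binary search. The edges are then hit independently, with the required probabilities $\rho_e/(1+\rho_e)$. Since $\E[|J|^2]=O(1)$, Steps~1 and~2 take $\tO(1)$ expected time.

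Step~3 takes $\tO(m)$ time, which includes listing $S$ and computing $\alpha(S)$ by scanning all the trees. By~\eqref{eq:alpha} and Lemma~\ref{lem:z}, a trial reaches Step~3 with probability at most $z/B=O(n^{-1.2})$. The total expected time is $\tO(m+n^{1.2})$.
\end{proof}

\section{Recursive Contraction}\label{sec:contraction}

It remains to prove the second lemma.

\contraction*

If $\ub>1/4$, the average of four plain Monte Carlo samples has variance at most $1/16$, which is enough. So assume that $0\le A<1.2\ln n$. Validity gives $\ub\le n^2p$, and therefore $w=O(\log n)$.

\subsection{Description of the Algorithm}

Let $L=\lceil\ln n\rceil$ and $\phi(r)=2r/(1+r)$. On $[0,1]$, the function $\phi$ is increasing and $2$-Lipschitz, and $\phi(r)\le\sqrt r$. For $0\le i\le L$, let $N_i$ be the least power of two that is at least $e^{A\phi(i/L)}$. Take a rooted tree of depth $L$ with $N_i$ nodes at level $i$, in which all nodes of a level have equally many children. We have $N_0=1$ and $N_{i+1}/N_i\le2e^{2A/L}=O(1)$.

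Draw independent \emph{pools} $F_1,\dots,F_L$. Each pool contains an independent $\mathrm{Poisson}(w)$ number of copies of every edge. The pools do the job of the sparsification steps in~\cite{CHLP24}. Each node at level $i\ge1$ independently selects every member of $F_i$ with probability $1/L$. For a node $v$, let $P(v)$ be the partition into components of the edges selected by $v$ and its ancestors. The estimator $X$ is the fraction of leaves $v$ with $|P(v)|\ge2$.

By Poisson thinning, $P(v)$ has the law of $P_{i/L}$ when $v$ is at level $i$. In particular, $\E X=u$.

\subsection{Variance of the Estimator}

The next lemma is a form of hypercontractivity for decreasing functions of a Poisson process. This phenomenon was established by Nourdin, Peccati, and Yang~\cite{NPY20}, who credit earlier versions to Bachmann. Their theorem gives the exponent $2/(1+\sqrt r)$ below. We prove the exponent $2/(1+r)$ directly.

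\begin{lemma}\label{lem:hyper}
Let $0\le r\le1$. Couple two contraction processes $P_s$ and $P'_s$ by giving every edge a shared clock of rate $rw$ and, for each process, a private clock of rate $(1-r)w$, all independent. Then
\[
\Pr\big[\,|P_1|\ge2\text{ and }|P'_1|\ge2\,\big]\le u^{2/(1+r)}=u^{2-\phi(r)}.
\]
\end{lemma}
\begin{proof}
Define $f(P,s)\ge0$ by letting $f(P,s)^{1+r}$ be the probability that a contraction process in state $P$ at time $s$ has at least two parts at time $1$. Put $\Psi(s)=\E[f(P_s,s)f(P'_s,s)]$. The lemma says that $\Psi(1)\le\Psi(0)$, so it suffices to show that $\Psi'\le0$.

Let $P/e$ be obtained from $P$ by merging the parts that contain the ends of $e$. If $|P|=1$, then $f(P,\cdot)=0$. Otherwise $f(P,s)>0$, and the ratio $x_e=f(P/e,s)/f(P,s)$ lies in $[0,1]$, because merging can only help connectivity. The backward equation for $f^{1+r}$ gives
\[
\partial_sf(P,s)=f(P,s)\cdot w\sum_e\frac{1-x_e^{1+r}}{1+r}.
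\]
Define $x'_e$ in the same way for a second partition $P'$ with at least two parts. The contribution of the state $(P,P')$ to $\Psi'(s)$ is its probability times $f(P,s)f(P',s)\,w\sum_eD_e$, where
\[
D_e=\frac{1-x_e^{1+r}}{1+r}+\frac{1-(x'_e)^{1+r}}{1+r}+r(x_ex'_e-1)+(1-r)(x_e-1)+(1-r)(x'_e-1).
\]
The last three terms come from the three clocks of $e$. States in which either partition has one part contribute zero. Since $x_ex'_e\le(x_e^2+(x'_e)^2)/2$, we have $D_e\le h(x_e)+h(x'_e)$ for
\[
h(x)=\frac{1-x^{1+r}}{1+r}+\frac r2(x^2-1)+(1-r)(x-1).
\]
Now $h(1)=0$, and $h'(x)=rx+(1-r)-x^r\ge0$ by the weighted AM--GM inequality. So $h\le0$ on $[0,1]$, and $\Psi'\le0$.
\end{proof}

\begin{lemma}\label{lem:variance}
$\E[X^2]=O(L\ub^2)$.
\end{lemma}
\begin{proof}
Consider two leaves, possibly equal, whose lowest common ancestor is at level $i$. Their root paths make the same selections from the first $i$ pools and independent selections from the others. For each edge, count the copies selected by both paths, by the first only, and by the second only. These counts are independent Poisson variables with means $rw$, $(1-r)w$, and $(1-r)w$, where
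\[
r=\frac iL+\frac{L-i}{L^2}\le\frac iL+\frac1L.
\]
By Lemma~\ref{lem:hyper} and $u\le e^{-A}$, both leaves are disconnected with probability at most
\[
e^{-A(2-\phi(r))}\le e^{-2A}\,e^{A\phi(i/L)}\,e^{2A/L}=O(N_i\ub^2).
\]
At most a $1/N_i$ fraction of the ordered pairs of leaves have their lowest common ancestor at level $i$. Summing over $i=0,\dots,L$ proves the lemma.
\end{proof}

\subsection{Running Time of the Algorithm}

Let $\kappa(s)=\E|P_s|-1$. We first check that the graphs shrink fast enough to pay for the branching.

\begin{lemma}\label{lem:shrink}
For $0\le s\le1$, we have $e^{A\phi(s)}\kappa(s)\le n^{1.5}$.
\end{lemma}
\begin{proof}
The function $\psi(x)=\frac x2(A+\ln x)$, with $\psi(0)=0$, is convex. Lemma~\ref{lem:partition} implies that $d(P)\ge\psi(|P|-1)$ for every partition. By~\eqref{eq:drift} and Jensen's inequality,
\[
\kappa'(s)=-\E\,d(P_s)\le-\psi(\kappa(s)).
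\]
As $\kappa>0$, this says that $e^{s/2}(A+\ln\kappa(s))$ is nonincreasing. Since $e^{-s/2}\le1-s/3$ on $[0,1]$, we obtain $\ln\kappa(s)\le\ln n-\frac s3(A+\ln n)$. Therefore
\[
A\phi(s)+\ln\kappa(s)\le\ln n+A\sqrt s-\frac s3(A+\ln n)\le\ln n+\frac{3A^2}{4(A+\ln n)}\le1.5\ln n.
\]
The middle step maximizes a quadratic in $\sqrt s$, and the last uses $0\le A\le1.2\ln n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
By Lemma~\ref{lem:variance}, the average of $O(L)$ independent copies of $X$ has variance at most $\ub^2$. We bound the time for one copy.

A node $v$ at level $i$ stores the number $|P(v)|$ and a list of the members of $F_{i+1},\dots,F_L$ that cross $P(v)$, with their ends labeled by parts. No other member can affect a descendant of $v$. A child makes its selections from this list, contracts them, relabels the ends, and discards loops. This takes time near-linear in the length of the list, plus $O(1)$. The pools have expected total size $Lwm=\tO(m)$, so drawing them and building the $O(1)$ children of the root takes $\tO(m)$ expected time.

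Now let $1\le i<L$ and $s=(i-1)/L$. The later pools are independent of $P(v)$, so the list of $v$ has expected length at most $L\cdot\E\,d(P_{i/L})$. Because $d(P_t)$ is nonincreasing in $t$,
\[
\frac1L\,\E\,d(P_{i/L})\le\int_s^{i/L}\E\,d(P_t)\,\mathrm dt=\kappa(s)-\kappa(i/L)\le\kappa(s).
\]
(This is a continuous form of the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT95}.) Also $N_{i+1}=O(N_{i-1})=O(e^{A\phi(s)})$. So the expected time to build level $i+1$ is
\[
\tO\big(e^{A\phi(s)}(1+\kappa(s))\big)=\tO(n^{1.2}+n^{1.5}),
\]
by $e^A<n^{1.2}$ and Lemma~\ref{lem:shrink}. Summing over the $L$ levels gives $\tO(m+n^{1.5})$.
\end{proof}

\section{Conclusion}

The subquadratic bound for network unreliability follows from a lower bound on the weight of partitions, a greedy tree packing, and a hypercontractive inequality. The resulting algorithm has only polylogarithmic overhead in $m$ and quadratic dependence on $1/\eps$. We chose the constants to keep the proofs short, and some of them are very large.

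The exponent $1.5$ arises only in Lemma~\ref{lem:shrink}, which has some slack. Reaching $\tO(m\eps^{-2})$ by this route would require, among other things, a variance bound that uses more about connectivity than monotonicity. We leave this open.

\end{document}
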